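\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsthm}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\mathrm{red}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{Mtheorem}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Stability of the tangent bundle of $G/P$ in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an almost simple algebraic group over an algebraically closed field of any characteristic $p>0$, and let $P$ be a reduced parabolic subgroup. We show that the tangent bundle of $G/P$ is always Frobenius semistable for the anticanonical polarization. It is Frobenius stable unless $p=2$ and $G/P$ is a Lagrangian Grassmannian or an odd-dimensional quadric, of dimension at least three. We also treat non-reduced $P$. Outside types $B$ and $C$ in characteristic two, a Fano variety $G/P$ has semistable tangent bundle only if it is an ordinary flag variety. In those two types this fails, and we give a numerical test for Frobenius stability.
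\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, an almost simple simply-connected group $G$ over $k$, and a proper parabolic subgroup $P$. Stability will always be slope stability for the anticanonical polarization. A bundle is \emph{Frobenius (semi)stable} if it and all its iterated Frobenius pull-backs are (semi)stable.

Over the complex numbers, $T(G/P)$ is polystable because $G/P$ is K\"ahler--Einstein \cite{Besse}. Its stability is due to Azad and Biswas \cite{AB}, and in types $ADE$ to Boralevi \cite{Bo}. Biswas, Chaput and Mourougane \cite{BCM} proved Frobenius stability in characteristic $p>0$, assuming $p>2$ in types $B_n,C_n,F_4$ and $p>3$ in type $G_2$. They observed that the tangent bundle of a Lagrangian Grassmannian is only semistable when $p=2$, and they left open whether semistability can fail in the excluded characteristics.

The Main Theorem below removes the assumption on $p$ and answers this question. The tangent bundle is always Frobenius semistable. It is Frobenius stable with exactly two series of exceptions, both for $p=2$: the Lagrangian Grassmannians of \cite{BCM}, and the odd-dimensional quadrics, where projection from the nucleus gives a classical line subbundle.

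The proof in \cite{BCM} lifts equivariant subbundles to characteristic zero, which is impossible for small $p$. We compute their degrees directly. We write the difference between degree and rank as a sum over the root subsystems of rank two, and show that every term is nonpositive, whichever structure constants vanish in $k$. This formula is an algebraic counterpart of the curvature computation for subbundles on a K\"ahler--Einstein manifold, but nothing from characteristic zero is used. The reduction to equivariant subbundles goes back to Ramanan \cite{Ra}, and we follow the scheme of \cite{BCM} for it.

One may also allow $P$ to be non-reduced, provided that $G/P$ is Fano. Using the classification of such subgroups \cite{We,HL,Ma1,Ma2}, we show in Section~\ref{s:nonred} that the tangent bundle is then not semistable unless $G/P$ is isomorphic to an ordinary flag variety. This holds except in types $B_n$ and $C_n$, $n\ge3$, with $p=2$. In Section~\ref{s:ex} we show that both types are true exceptions. For non-reduced $P$ in these two types we obtain a finite numerical test, but not a closed list.

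\section{Subbundles of the tangent bundle of $G/P$}

From now on $k$ has characteristic $p>0$. In this section $P$ is any proper parabolic subgroup scheme. Put $X=G/P$ and $Y=G/P_\red$, let $f:Y\to X$ be the natural finite flat map, and write $x_0$ for both base points.

Let $T$ be a maximal torus, $R$ the root system, $W$ the Weyl group and $(\ ,\ )$ an invariant scalar product. We number simple roots as in \cite{Bou}. We assume that $P$ contains the Borel subgroup of \emph{negative} roots. Let $\Phi$ be the set of roots $\alpha$ whose root subgroup $U_\alpha$ is not contained in $P$. The simple roots in $\Phi$ are called \emph{marked}, and $\Phi$ consists of the positive roots whose support contains a marked root.

For $\alpha\in\Phi$, let $q_\alpha$ be the order of the finite group scheme $U_\alpha\cap P$. The orbit $U_\alpha x_0\simeq U_\alpha/(U_\alpha\cap P)$ is an affine line with tangent weight $q_\alpha\alpha$. As $\dim X=|\Phi|$, the weights of $T_{x_0}X$ are exactly the $q_\alpha\alpha$, each with multiplicity one. Put
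\[
\delta=\sum_{\alpha\in\Phi}q_\alpha\alpha .
\]
If $L_\lambda$ is the line bundle on $Y$ given by a character $\lambda$ of $P_\red$, then $f^*K_X^{-1}=L_\delta$. So $X$ is Fano if and only if $(\delta,\alpha)>0$ for all $\alpha\in\Phi$. We assume this throughout; it is automatic for reduced $P$. Define the linear form
\begin{equation}\label{eq:d}
d(\lambda)=\sum_{\alpha\in\Phi}\frac{(\lambda,\alpha)}{(\delta,\alpha)} .
\end{equation}

\begin{lemma}
With $N=|\Phi|$, we have $L_\lambda\cdot L_\delta^{N-1}=d(\lambda)\,L_\delta^N/N$.
\end{lemma}

\begin{proof}
Weyl's formula for Euler characteristics holds in every characteristic \cite[II.5.10]{Ja}. Its leading term is the Borel--Hirzebruch formula $L_\xi^N=N!\prod_{\alpha\in\Phi}(\xi,\alpha)/(\rho,\alpha)$, where $\rho$ is half the sum of the positive roots. Differentiate at $\xi=\delta$ in the direction $\lambda$.
\end{proof}

We rescale degrees on $Y$ so that $\deg L_\lambda=d(\lambda)$, and compute degrees on $X$ by pulling back to $Y$. Since $d(\delta)=N$, the slope of $TX$ is $1$.

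Call $I\subset\Phi$ \emph{closed} if the corresponding weight lines span a $P_\red$-submodule of $T_{x_0}X$. Closed sets correspond to $G$-stable subbundles of $f^*TX$. For any $I\subset\Phi$ define its \emph{excess}
\[
e(I)=\sum_{\beta\in I}\bigl(d(q_\beta\beta)-1\bigr).
\]
For closed $I$ this is the degree of the subbundle minus its rank. Note that $e(\Phi)=0$.

\begin{proposition}\label{p:crit}
\mbox{}
\begin{enumerate}
\item $TX$ is Frobenius semistable if and only if $e(I)\le0$ for all closed $I$.
\item $TX$ is Frobenius stable if and only if $e(I)<0$ for all closed $I\ne\emptyset,\Phi$.
\item If $P$ is reduced and $TX$ is polystable, it is a direct sum of stable $G$-stable subbundles.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be the absolute Frobenius morphism and $E=(F^s)^*f^*TX$, with $s\ge0$. The fibre $E_{x_0}$ is a Frobenius twist of $T_{x_0}X$, and $P_\red$ is reduced. So the $G$-stable subbundles of $E$ again correspond to the closed sets, with weights and degrees multiplied by $p^s$. By transitivity, every $G$-stable subsheaf of $E$ is a subbundle.

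Suppose first that $E$ is polystable. Since $G$ is connected, each isotypical component $E'$ is $G$-stable. We claim that $E'$ is stable. Write $\End(E')=\End(V)$ for a vector space $V$. The action of $G$ on this algebra lifts to an action on $V$, because $G$ is simply-connected. Thus $E'_{x_0}\simeq V\otimes V'$ as $T$-modules, where $V'=\Hom_{\End(V)}(V,E'_{x_0})$.

Fix a weight $\lambda$ of $V'$. For any weight $\nu$ of $V$, the weight $\lambda+\nu$ is a nonzero multiple of a root $\alpha$. Then $\lambda+s_\alpha\nu$ is also a weight of $E_{x_0}$, and it lies on the line $\mathbb R\alpha$. This line contains only one weight of $E_{x_0}$, so $s_\alpha\nu=\nu$. Hence $(\nu,\lambda+\nu)=0$. The sum of the weights $\nu$ of $V$ is $W$-invariant, hence zero, and summing gives $\sum_\nu(\nu,\nu)=0$. Therefore $T$ acts trivially on $V$, and multiplicity one forces $\dim V=1$. This proves the claim, and with it (3).

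If $e(I)\le0$ for all closed $I$, then $E$ is semistable, since its maximal destabilizing subsheaf is $G$-stable. Suppose that the inequalities are strict for $I\ne\emptyset,\Phi$. The socle of $E$, that is, the sum of its saturated stable subsheaves of slope $\mu(E)$, is $G$-stable of slope $\mu(E)$. So it equals $E$, and $E$ is polystable. By the claim, $E$ is stable. In both cases the property descends along $f$ to $(F^s)^*TX$.

Conversely, for large $s$ the map $F^s:X\to X$ factors as $f\circ g$ with $g:X\to Y$ finite. Pulling back by $g$ the subbundle attached to $I$ gives a subbundle of $(F^s)^*TX$. The difference between its slope and that of $(F^s)^*TX$ has the sign of $e(I)$.
\end{proof}

\section{The main result}

In this section $P$ is reduced, so that all $q_\alpha$ are $1$. For a simple root $\alpha$, let $P^\alpha$ be the reduced parabolic subgroup whose only marked root is $\alpha$.

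\begin{Mtheorem}
In every characteristic, $T(G/P)$ is Frobenius semistable. It is Frobenius stable unless $p=2$ and one of the following holds:
\begin{enumerate}
\item $G$ has type $B_n$, $n\ge2$, and $P=P^{\alpha_1}$, so that $G/P$ is the quadric of dimension $2n-1$;
\item $G$ has type $C_n$, $n\ge2$, and $P=P^{\alpha_n}$, so that $G/P$ is the Lagrangian Grassmannian;
\item $G$ has type $G_2$ and $P=P^{\alpha_1}$, so that $G/P$ is the quadric of dimension $5$.
\end{enumerate}
In these three cases $T(G/P)$ is not polystable, and in particular not stable.
\end{Mtheorem}

The proof takes four lemmas. Write $x_\gamma=(\delta,\gamma)$ for $\gamma\in R$. Then $\Phi=\{\gamma\mid x_\gamma>0\}$, and $P$ is generated by $T$ and the $U_{-\gamma}$ with $x_\gamma\ge0$.

Let $\beta\ne\pm\gamma$ be roots, and let $r$ be the largest integer with $\beta+r\gamma\in R$. In a Chevalley basis of $\fg=\Lie G$ we have \cite[Chapter 4]{Ca}
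\begin{equation}\label{eq:chev}
\mathrm{Ad}(u_{-\gamma}(t))X_\beta=\sum_{j\ge0,\ \beta-j\gamma\in R}\pm\binom{r+j}{j}t^jX_{\beta-j\gamma}.
\end{equation}
Thus $I$ is closed if and only if it contains $\beta-j\gamma$ whenever $\beta\in I$, $x_\gamma\ge0$, $\beta-j\gamma\in\Phi$ and $\binom{r+j}{j}\ne0$ in $k$. The case $r=0$ gives a rule valid for every $p$:
\begin{equation}\label{eq:rule}
\text{if $I$ is closed, $\beta\in I$, $x_\gamma\ge0$ and $\beta+\gamma\notin R$, then $I$ contains every $\beta-j\gamma\in\Phi$, $j\ge1$.}
\end{equation}

By a \emph{plane} we mean a two-dimensional subspace $\Pi$ spanned by roots. For $\beta\in\Phi\cap\Pi$ and $I\subset\Phi$, put
\[
e_\Pi(\beta)=\sum_{\alpha\in\Phi\cap\Pi}(\alpha,\beta)\Bigl(\frac1{x_\alpha}-\frac1{x_\beta}\Bigr),
\qquad e_\Pi(I)=\sum_{\beta\in I\cap\Pi}e_\Pi(\beta).
\]

\begin{lemma}\label{l:sum}
We have $e(I)=\sum_\Pi e_\Pi(I)$. Moreover $e_\Pi(I)=0$ if $R\cap\Pi$ is reducible, or if $I\cap\Pi$ is empty or equal to $\Phi\cap\Pi$.
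\end{lemma}

\begin{proof}
Since $\sum_{\alpha\in\Phi}(\alpha,\beta)=x_\beta$, formula \eqref{eq:d} gives
\[
d(\beta)-1=\sum_{\alpha\in\Phi}(\alpha,\beta)\Bigl(\frac1{x_\alpha}-\frac1{x_\beta}\Bigr).
\]
The term $\alpha=\beta$ is zero, and every other $\alpha$ lies in exactly one plane through $\beta$. This proves the formula. The second assertion holds because the summand is antisymmetric in $\alpha,\beta$ and vanishes on orthogonal pairs.
\end{proof}

\begin{lemma}\label{l:plane}
Assume that $G$ is not of type $G_2$. Let $I$ be closed, and let $\Pi$ be a plane with $R\cap\Pi$ irreducible and $\emptyset\ne I\cap\Pi\ne\Phi\cap\Pi$. Then $e_\Pi(I)\le0$. Equality can hold only in the following situation: $p=2$, the set $\Phi\cap\Pi$ consists of one short and two long roots with the same value of $x$, and $I\cap\Pi$ is the short root.
\end{lemma}

\begin{proof}
The system $R\cap\Pi$ has type $A_2$ or $B_2$, and $x$ is nonnegative on its positive roots. We may rescale the scalar product.

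\emph{Type $A_2$.} Let $a,b,a+b$ be the positive roots, with $(a,a)=2$. If $x_a=0$, then $\Phi\cap\Pi=\{b,a+b\}$, and \eqref{eq:rule} with $\gamma=\pm a$ shows that $I$ contains both roots or neither. This is excluded by hypothesis. So $x_a>0$, and likewise $x_b>0$. By \eqref{eq:rule}, $a+b\in I$ would force $a,b\in I$. Hence $I\cap\Pi\subset\{a,b\}$, and we conclude from
\[
e_\Pi(a)=\frac1{x_a+x_b}-\frac1{x_b}<0,\qquad e_\Pi(b)=\frac1{x_a+x_b}-\frac1{x_a}<0 .
\]

\emph{Type $B_2$.} Write the positive roots as $\eps_1,\eps_2,\eps_1\pm\eps_2$, with $\eps_1,\eps_2$ orthonormal. Put $u=x_{\eps_1}$ and $v=x_{\eps_2}$, so that $u\ge v\ge0$ and $u>0$. If $\eps_1+\eps_2\in I$, then \eqref{eq:rule} with $\gamma=\eps_1,\eps_2$ gives $I\supset\Phi\cap\Pi$. So $\eps_1+\eps_2\notin I$.

Suppose that $u>v>0$. Then
\[
e_\Pi(\eps_1-\eps_2)=\frac1u-\frac1v,\qquad
e_\Pi(\eps_2)=\frac1{u+v}-\frac1{u-v},\qquad
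e_\Pi(\eps_1)=\frac1{u+v}+\frac1{u-v}-\frac2u .
\]
The first two numbers are negative, which settles the case $\eps_1\notin I$. If $\eps_1\in I$, then $\eps_2\in I$ by \eqref{eq:rule} with $\gamma=\eps_1-\eps_2$. Therefore
\[
e_\Pi(I)\le e_\Pi(\eps_1)+e_\Pi(\eps_2)=\frac2{u+v}-\frac2u<0 .
\]

Suppose that $u=v$. Then $I\cap\Pi\subset\{\eps_1,\eps_2\}$, and $e_\Pi(\eps_1)=e_\Pi(\eps_2)=-1/(2u)<0$.

Suppose that $v=0$. Then $x$ is constant on $\Phi\cap\Pi=\{\eps_1,\eps_1\pm\eps_2\}$, so $e_\Pi(I)=0$. By \eqref{eq:rule} with $\gamma=-\eps_2$, we have $\eps_1-\eps_2\notin I$. Thus $I\cap\Pi=\{\eps_1\}$. The coefficient leading from $\eps_1$ to $\eps_1-\eps_2$ in \eqref{eq:chev} is $\pm2$, so $p=2$.
\end{proof}

Outside type $G_2$ we now know that $e(I)\le0$ for all closed $I$. We turn to the case of equality.

\begin{lemma}\label{l:eq}
Assume that $G$ is not of type $G_2$. A closed set $I\ne\emptyset,\Phi$ with $e(I)=0$ exists exactly in cases $(1)$ and $(2)$ of the Main Theorem, with $p=2$. It is then the set of short roots of $\Phi$.
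\end{lemma}

\begin{proof}
Let $I$ be such a set. Then $e_\Pi(I)=0$ for every $\Pi$. By Lemma~\ref{l:plane}, two roots of $\Phi$ of the same length in an irreducible plane are both in $I$ or both outside $I$.

If $\beta\in\Phi$ is not dominant, choose a simple root $\gamma$ with $(\beta,\gamma)<0$. Then $s_\gamma\beta\in\Phi$ is higher than $\beta$, has the same length, and lies in the irreducible plane spanned by $\beta$ and $\gamma$. Repeating this, we reach the dominant root of that length. So membership in $I$ depends only on the length. Hence $R$ has two root lengths, and $I$ consists of the roots of $\Phi$ of one of them.

Consequently, any long root $\alpha\in\Phi$ and short root $\beta\in\Phi$ with $(\alpha,\beta)\ne0$ span a plane as in the equality case of Lemma~\ref{l:plane}. In particular,
\begin{equation}\label{eq:same}
x_\alpha=x_\beta .
\end{equation}
This applies to the highest root $\theta$ and the highest short root $\theta_s$. So $p=2$, the set $I$ consists of the short roots, and no marked root occurs in $\theta-\theta_s$.

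Next, no marked root $\gamma$ is short. Otherwise choose a long root $\alpha$ with $(\alpha,\gamma)>0$. The roots $\alpha$ and $\alpha-2\gamma$ have the same sign, since $\gamma$ is simple. Replacing $\alpha$ by $2\gamma-\alpha$ if necessary, we may assume that they are positive. Then $x_\alpha\ge2x_\gamma>x_\gamma>0$, contrary to \eqref{eq:same}.

Now $\theta-\theta_s$ equals $\alpha_2+\dots+\alpha_n$ in type $B_n$, $\alpha_1$ in type $C_n$, and $\alpha_1+\alpha_2+\alpha_3$ in type $F_4$. The long simple roots not occurring in it are $\alpha_1$ in type $B_n$, $\alpha_n$ in type $C_n$, and none in type $F_4$. So we are in case (1) or (2).

Conversely, in these cases $x$ is constant on $\Phi$, so $d(\beta)=1$ for all $\beta\in\Phi$. In \eqref{eq:chev}, a short root leads to a long one only when $r=j=1$, with coefficient $\pm2$. So for $p=2$ the short roots of $\Phi$ form a closed set of excess zero.
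\end{proof}

\begin{lemma}\label{l:g2}
Let $G$ have type $G_2$, with short simple root $a=\alpha_1$ and long simple root $b=\alpha_2$. Every closed $I\ne\emptyset,\Phi$ has $e(I)<0$, with one exception: for $p=2$ and $P=P^a$, the set $\{2a+b\}$ is closed of excess zero.
\end{lemma}

\begin{proof}
By \eqref{eq:rule}, $3a+2b\in I$ implies $3a+b\in I$. Taking $\gamma=a$ and $\gamma=2a+b$, we see that $3a+b\in I$ implies $I\supset\Phi\setminus\{3a+2b\}$. In particular $3a+2b\notin I$.

Let $P=P^b$. Then $d(\beta)$ is $5/6$ times the coefficient of $b$ in $\beta$. So $d=5/6$ on $I$, and $e(I)<0$.

Let $P=P^a$. Then $d(\beta)$ is half the coefficient of $a$ in $\beta$. By \eqref{eq:rule} with $\gamma=-b$, we have $3a+b\notin I$. Thus $I\subset\{a,a+b,2a+b\}$, where $d$ takes the values $1/2,1/2,1$. So $e(I)<0$ unless $I=\{2a+b\}$. From $2a+b$, formula \eqref{eq:chev} leads inside $\Phi$ only to $a$ and $a+b$, both with coefficient $\pm2$. So this set is closed exactly when $p=2$.

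Let $P$ be the Borel subgroup. With $(a,a)=2$, formula \eqref{eq:d} gives $d(a)=29/40$ and $d(b)=-5/24$, and hence the following table.
\[
\begin{array}{c|cccccc}
\beta&a&b&a+b&2a+b&3a+b&3a+2b\\ \hline
x_\beta&2&6&8&10&12&18\\
120\,(d(\beta)-1)&-33&-145&-58&29&116&91
\end{array}
\]
If $3a+b\in I$, then $e(I)=-91/120$. Otherwise the only possible positive contribution comes from $2a+b$. For $\beta=2a+b$ and $\gamma=a$, the coefficients of $X_{a+b}$ and $X_b$ in \eqref{eq:chev} are $\pm2t$ and $\pm3t^2$, which are not both zero. So if $I$ contains $2a+b$, it contains $a+b$ or $b$. In all cases $e(I)<0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The assertions on Frobenius (semi)stability follow from the four lemmas and Proposition~\ref{p:crit}. In each exceptional case, $TX$ has exactly one nonzero proper $G$-stable subbundle of slope $1$. So it is neither stable nor a direct sum of several $G$-stable subbundles of slope $1$. By Proposition~\ref{p:crit}(3), it is not polystable.
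\end{proof}

\section{Non-reduced parabolic subgroups}\label{s:nonred}

We return to an arbitrary parabolic subgroup scheme $P$ with $X=G/P$ Fano. By a \emph{flag variety} we mean a quotient of an almost simple group by a reduced parabolic subgroup.

\begin{theorem}\label{t:nonred}
If $p=2$, assume that $G$ is not of type $B_n$ or $C_n$ with $n\ge3$. Then $TX$ is semistable if and only if $X$ is isomorphic to a flag variety.
\end{theorem}

Under this assumption, the Main Theorem therefore also decides when $TX$ is stable.

Let $\cA\subset TX$ be the image of $\fg\otimes\mathcal O_X$. It is a subbundle with fibre $\fg/\Lie P$, whose set of weights is $\Phi'=\{\alpha\in\Phi\mid q_\alpha=1\}$. For a set $J$ of simple roots, let $\Phi_J$ be the set of positive roots whose support meets $J$, and let $\delta_J$ be their sum.

\begin{lemma}\label{l:convex}
If $P$ is not reduced and $\Phi'=\Phi_J$ for some $J\ne\emptyset$, then $\mu(\cA)>1$.
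\end{lemma}

\begin{proof}
The weight $\delta'=\delta-\delta_J$ is a nonzero combination of the simple roots outside $J$. The reflections in these simple roots preserve $\Phi_J$ and fix $\delta_J$. For $\alpha\in\Phi_J$ put $z_\alpha=(\delta_J,\alpha)>0$ and $y_\alpha=(\delta',\alpha)$. The vector $\sum_{\alpha\in\Phi_J}\alpha/z_\alpha$ is fixed by the same reflections, so $\sum y_\alpha/z_\alpha=0$. Since $\delta_J$ is orthogonal to $\Phi\setminus\Phi_J$, we get
\[
\deg\cA-\operatorname{rk}\cA=\sum_{\alpha\in\Phi_J}\Bigl(\frac{z_\alpha}{z_\alpha+y_\alpha}-1+\frac{y_\alpha}{z_\alpha}\Bigr)
=\sum_{\alpha\in\Phi_J}\frac{y_\alpha^2}{z_\alpha(z_\alpha+y_\alpha)} .
\]
The denominators are positive because $X$ is Fano. As $R$ is irreducible, $\Phi_J$ spans the same space as $R$, so some $y_\alpha$ is nonzero.
\end{proof}

For example, if $n\ge p$, the Fano hypersurface $\sum x_iy_i^p=0$ in $\PP^n\times\PP^n$ has non-semistable tangent bundle.

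We now state the classification of parabolic subgroup schemes, due to Wenzel \cite{We} and Haboush--Lauritzen \cite{HL}, and completed for $p=2,3$ by Maccan \cite{Ma1}, \cite[Theorem 1]{Ma2}.

Call $(G,p)$ \emph{special} if the Dynkin diagram has an edge of multiplicity $p$. In the non-special case, let $K_m$ be the $m$-th Frobenius kernel of $G$. In the special case, let $K_m$ be the kernel of the composition of $m$ successive very special isogenies. Then $K_m\cap U_\beta$ has order $p^{\lceil m/2\rceil}$ for short $\beta$, and $p^{\lfloor m/2\rfloor}$ for long $\beta$. In both cases $G/K_m$ is simply-connected, of the same type as $G$ or of the dual type. The classification says that
\[
P=\bigcap_{\alpha\text{ marked}}Q^\alpha,\qquad Q^\alpha=K_{m_\alpha}P^\alpha
\]
for some integers $m_\alpha\ge0$, with one proviso. In type $G_2$ with $p=2$, the factor $Q^a$ may instead be the pull-back, by the $m_a$-th Frobenius, of one of two \emph{exotic} subgroups $P_{\mathfrak h}$, $P_{\mathfrak l}$ with reduced part $P^a$. For $P_{\mathfrak h}$ one has $q_{2a+b}=2$, for $P_{\mathfrak l}$ one has $q_a=q_{a+b}=2$, and the other $q_\beta$ are $1$. Moreover $G/P_{\mathfrak h}\simeq\PP^5$.

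In all cases, $q_\beta$ is the least order of $Q^\alpha\cap U_\beta$ as $\alpha$ runs over the marked roots in the support of $\beta$.

\begin{proof}[Proof of Theorem~\ref{t:nonred}]
One implication is the Main Theorem. For the other, we divide $G$ and $P$ by $K_{\min m_\alpha}$, and so assume that $J=\{\alpha\mid m_\alpha=0\}$ is nonempty. We assume that $P$ is not reduced and differs from $P_{\mathfrak h}$, and we prove that $TX$ is not semistable.

\emph{The non-special case.} If there is no exotic factor, then $\Phi'=\Phi_J$ and Lemma~\ref{l:convex} applies. Suppose that $Q^a$ is exotic. Both exotic subgroups have $\delta=12a+6b$.

If $b$ is not marked, then $P=P_{\mathfrak l}$. Here $\cA$ has rank $3$ and determinant $8a+4b=\frac23\delta$, while $\dim X=5$. So $\mu(\cA)=10/9>1$. If $b$ is marked and $m_b=0$, then $\Phi'=\Phi_{\{b\}}$ and Lemma~\ref{l:convex} applies. If $m_b\ge1$, then $m_a=0$ and $\delta=12a+6b+2^{m_b}b$. Thus $\langle\delta,a^\vee\rangle=6-3\cdot2^{m_b}\le0$, and $X$ is not Fano.

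\emph{The special case.} Let $R_J$ be the root system generated by the simple roots outside $J$, and let $J_1=\{\alpha\mid m_\alpha=1\}$. Then $\Phi'$ is the union of $\Phi_J$ and of the long positive roots of $R_J$ whose support meets $J_1$. Suppose that no component of $R_J$ with two root lengths meets $J_1$. Then $\Phi'=\Phi_{J'}$, where $J'$ is obtained by adding to $J$ the long roots of $J_1$, and Lemma~\ref{l:convex} applies. This covers the groups of rank two.

There remains type $F_4$ with $p=2$, $J\subset\{\alpha_1,\alpha_4\}$ and $J_1\ne\emptyset$. Write $\delta=\delta_J+\delta'$, so that $\delta'$ is the sum of the $q_\beta\beta$ over $\beta\in\Phi\cap R_J$. Every short root in this sum has $q_\beta\ge2$. We use the coordinates
\[
\alpha_1=\eps_2-\eps_3,\quad\alpha_2=\eps_3-\eps_4,\quad\alpha_3=\eps_4,\quad\alpha_4=\tfrac12(\eps_1-\eps_2-\eps_3-\eps_4).
\]
Let $\sigma$ be the sum of the last three coordinates. It is nonnegative on the positive roots of $R_J$ when $\alpha_4\in J$.

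(i) Let $J=\{\alpha_4\}$. Then $\delta_J=11\eps_1$, and $(\delta,\alpha_4)>0$ means $\sigma(\delta')\le10$. If $\alpha_3$ is marked, the roots $\eps_i$ and $\eps_i+\eps_j$ with $i,j\ge2$ give $\sigma(\delta')\ge12$, which is impossible.

If $\alpha_2$ is marked, the roots $\eps_2,\eps_3$ and $\eps_i+\eps_j$ give $\sigma(\delta')\ge10$, so equality holds. Also $(\delta,\eps_4)=0$. Each of the two roots $\frac12(\eps_1-\eps_2-\eps_3\pm\eps_4)$ then contributes $1$ to $d(\eps_1)$, and no root contributes negatively. The ideal $\Lie K_1$ generates a subbundle of $TX$ whose weights are the nine short roots of $\Phi_J$, with sum $5\eps_1$. Its degree is at least $10$, so it destabilizes $TX$.

Otherwise $J_1=\{\alpha_1\}$ and $\delta=11\eps_1+6\eps_2$. Then $TX/\cA$ is the line bundle of weight $2\eps_2$, and
\[
d(\eps_2)=\tfrac56+5\bigl(\tfrac1{17}-\tfrac15\bigr)=\tfrac{13}{102}.
\]
So this quotient has slope less than $1$.

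(ii) Let $J=\{\alpha_1,\alpha_4\}$. Then $\delta_J=11\eps_1+5\eps_2$, so $\sigma(\delta')\le5$. If $\alpha_3$ were marked, the roots $\eps_3,\eps_4,\eps_3+\eps_4$ would give $\sigma(\delta')\ge6$. Hence $J_1=\{\alpha_2\}$ and $\delta=11\eps_1+5\eps_2+4\eps_3$. The quotient $TX/\cA$ has weight $2\eps_3$, and
\[
d(\eps_3)=\tfrac34+\bigl(\tfrac19-1\bigr)+\bigl(\tfrac1{15}-\tfrac17\bigr)+2\bigl(\tfrac1{20}-\tfrac1{12}\bigr)+2\bigl(\tfrac1{10}-\tfrac12\bigr)<0 .
\]

(iii) Let $J=\{\alpha_1\}$. Use the orthogonal basis $\eta_0,\eta_1=\frac12(\eps_1\pm\eps_2)$ and $\eta_2,\eta_3=\frac12(\eps_3\pm\eps_4)$. The roots are $\pm\eta_i\pm\eta_j$, $\pm2\eta_i$ and $\pm\eta_0\pm\eta_1\pm\eta_2\pm\eta_3$. The simple roots are
\[
\alpha_1=\eta_0-\eta_1-\eta_2-\eta_3,\quad\alpha_2=2\eta_3,\quad\alpha_3=\eta_2-\eta_3,\quad\alpha_4=\eta_1-\eta_2 ,
\]
and $\delta_J=16\eta_0$. Let $\sigma$ now be the sum of the last three $\eta$-coordinates, again nonnegative on the positive roots of $R_J$. The Fano condition gives $\sigma(\delta')<16$. If $\alpha_2$ or $\alpha_3$ were marked, the roots $2\eta_1,2\eta_2$ and $\eta_i+\eta_j$ with $i,j\ge1$ would give $\sigma(\delta')\ge16$. Hence $J_1=\{\alpha_4\}$ and $\delta=16\eta_0+10\eta_1$. The quotient $TX/\cA$ has determinant $8\eta_1$, and
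\[
d(\eta_1)=\tfrac12+5\bigl(\tfrac1{26}-\tfrac16\bigr)<0 .
\]
In (ii) and (iii), $TX$ thus has a quotient of negative degree, and the proof is complete.
\end{proof}

\begin{corollary}
Among all $G/P$ of Picard number one, in all types and characteristics and with $P$ possibly non-reduced, exactly one has non-semistable tangent bundle. It is the fivefold $G_2/P_{\mathfrak l}$ in characteristic two.
\end{corollary}

\begin{proof}
By the classification, all the others are flag varieties. For $G_2/P_{\mathfrak l}$ we found $\mu(\cA)=10/9$.
\end{proof}

\section{Examples in characteristic two}\label{s:ex}

Let $p=2$, and let $G$ be of type $B_n$ or $C_n$. For a marked root $\alpha$, the variety $G/Q^\alpha$ is a flag variety of $G/K_{m_\alpha}$. The action of $P_\red$ on its tangent space is therefore given by \eqref{eq:chev} for that group. Let $\Phi^\alpha$ be the set of $\beta\in\Phi$ whose support contains $\alpha$ and for which $Q^\alpha\cap U_\beta$ has order $q_\beta$.

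\begin{lemma}\label{l:test}
A set $I\subset\Phi$ is closed if and only if, for every marked $\alpha$, the weights $q_\beta\beta$ with $\beta\in I\cap\Phi^\alpha$ span a $P_\red$-submodule of $T_{x_0}(G/Q^\alpha)$.
\end{lemma}

\begin{proof}
Looking at the orbits $U_\beta x_0$, we see that the differential of $X\to G/Q^\alpha$ is nonzero on the weight line of $\beta$ exactly when $\beta\in\Phi^\alpha$. So the subspaces in the statement are the images of the span of $I$. As the $\Phi^\alpha$ cover $\Phi$, the span of $I$ is the intersection of their inverse images. All these differentials are $P_\red$-equivariant.
\end{proof}

Together with \eqref{eq:d} and Proposition~\ref{p:crit}, this decides Frobenius (semi)stability for any given $P$ by finitely many explicit inequalities. We use it to show that Theorem~\ref{t:nonred} fails in both excluded types. Closed sets are stable under the Weyl group of $P_\red$, so they are unions of its orbits.

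\begin{proposition}
Let $G$ be of type $B_{m+c}$ with $m\ge1$ and $c\ge2$, and let $P=P^{\alpha_m}\cap K_1P^{\alpha_{m+1}}$. Then $X$ is Fano and is not a flag variety. Its tangent bundle is
\begin{itemize}
\item Frobenius stable if $m(c-1)>4c(c+1)$;
\item Frobenius semistable but not stable if $m(c-1)=4c(c+1)$;
\item not semistable if $m(c-1)<4c(c+1)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $i,i'\le m$ and $j>m+1$. The orbits of weights are
\[
\Lambda=\{\eps_i+\eps_{i'}\},\quad A^\pm=\{\eps_i\pm\eps_{m+1}\},\quad A^0=\{\eps_i\pm\eps_j\},\quad S=\{\eps_i\},\quad D=\{\eps_{m+1}\pm\eps_j\},
\]
and $Z=\{2\eps_{m+1}\}$, where $\Lambda$ is empty if $m=1$. Hence $\delta=(m+2c)(\eps_1+\dots+\eps_m)+2c\,\eps_{m+1}$, and $X$ is Fano. The line bundle $TX/\cA$ has the non-dominant weight $2\eps_{m+1}$. So $TX$ is not globally generated, and $X$ is not a flag variety.

From \eqref{eq:d} we get $d(\eps_j)=0$ and
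\[
d_1:=d(\eps_i)=\frac12+\frac{2c-3}{2(m+2c)}+\frac1m+\frac1{m+4c},\qquad
d_2:=d(\eps_{m+1})=\frac m{m+4c}-\frac1{2c}.
\]
The number $\deg(TX/\cA)-1=2d_2-1$ has the sign of $m(c-1)-4c(c+1)$. This gives the third assertion, and the failure of stability in the second.

Assume now that $m(c-1)\ge4c(c+1)$. Then $m>4c+8$, so $1/2<d_1<1$ and $1/2\le d_2<1$. Thus $\Lambda$ and $A^+$ have positive excess, $e(Z)=2d_2-1\ge0$, and the other orbits have negative excess.

Let $I\ne\emptyset,\Phi$ be closed. We apply Lemma~\ref{l:test} and the rule \eqref{eq:rule}. The factor $G/Q^{\alpha_m}$ shows that $\Lambda\subset I$ forces $A^+\subset I$, and that $A^+\subset I$ forces $A^0\cup A^-\cup S\subset I$. The factor $G/Q^{\alpha_{m+1}}$, of type $C$, shows that each of $A^+$ and $Z$ forces $D$.

If $A^+\subset I$, then $\Phi\setminus I\subset\Lambda\cup Z$. So $e(I)=-e(\Phi\setminus I)\le0$, with equality only if $2d_2=1$. Otherwise $I$ avoids $A^+$ and $\Lambda$, and it contains $Z$ only together with $D$. Since $e(D\cup Z)=2cd_2-(2c-1)<0$, we get $e(I)<0$. Proposition~\ref{p:crit} concludes the proof.
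\end{proof}

\begin{proposition}
Let $G$ be of type $C_n$ with $n\ge3$, and let $P=P^{\alpha_{n-2}}\cap K_1P^{\alpha_n}$. Then $X$ is Fano and is not a flag variety. Its tangent bundle is Frobenius stable if $n\ge56$, and is not semistable if $n\le55$.
\end{proposition}

\begin{proof}
Put $t=n+3$, and let $i,i'\le n-2<j$. The orbits of weights are
\[
\Lambda=\{\eps_i+\eps_{i'}\mid i\ne i'\},\quad A^\pm=\{\eps_i\pm\eps_j\},\quad S=\{2\eps_i\},\quad D=\{2\eps_j\},\quad Z=\{2(\eps_{n-1}+\eps_n)\}.
\]
So $\delta=t(\eps_1+\dots+\eps_{n-2})+4(\eps_{n-1}+\eps_n)$, and $X$ is Fano. As before, the weight $Z$ of $TX/\cA$ is not dominant, so $X$ is not a flag variety. We have
\[
d_1:=d(\eps_i)=\frac{t+4}{2t}+\frac{64}{t(t^2-16)},\qquad d_2:=d(\eps_j)=\frac38-\frac{8(t-5)}{t^2-16}.
\]
The number $e(Z)=4d_2-1$ has the sign of $t^2-64t+304$. It is negative for $6\le t\le58$, and then $\cA$ destabilizes $TX$. It is positive for $t\ge59$.

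Assume that $t\ge59$. Then $d_1<5/8$ and $1/4<d_2<3/8$, so $A^+$, $A^-$ and $D$ have negative excess. Moreover $e(D\cup Z)=8d_2-3<0$, and
\[
e(\Lambda\cup A^+\cup A^-)=\frac{4(n-2)}t\Bigl(\frac{16(t-2)}{t^2-16}-1\Bigr)<0 .
\]
By Lemma~\ref{l:test} and \eqref{eq:rule}, in a closed set $\Lambda$ forces $A^\pm$, the orbit $Z$ forces $D$, and $S$ forces $\Lambda$, $A^\pm$ and $D$. So a nonempty closed set avoiding $S$ has negative excess. The only proper closed set containing $S$ is $\Phi\setminus Z$, whose excess is $-e(Z)<0$. Proposition~\ref{p:crit} concludes the proof.
\end{proof}

\end{document}
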